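\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Ent}{\operatorname{Ent}}
\begin{document}

\title{Sharp R\'enyi bounds on rare events in steady state}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
R\'enyi divergence bounds the probability of a rare event under a true model
in terms of its probability under a nominal one. For dynamical models the
divergence grows with the time horizon, and the bound says nothing about steady
state. We determine when the horizon can be removed. For a reversible Markov
process subject to history dependent errors of bounded divergence per step,
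there is a sharp threshold for the size of the error, given by the spectral
profile. Below it, all events beyond a given level of rarity obey a power law
bound at all times. Above it, one such event can be made certain. For $N$ copies
of a gradient diffusion with bounded drift error, the horizon can be replaced by
a constant independent of $N$ if and only if a logarithmic Sobolev inequality
holds, and the best constant is exactly the log-Sobolev constant. For copies of
a nonreversible chain we find the best constant to within a factor $1+\sqrt2$.
Applications include a queue, and lattice spin systems at every temperature.
\end{abstract}

\section{Introduction}
\label{sec1}

Many rare events of practical interest concern a system that has been running
for a long time. Buffer overflow in steady state is one example, and an atypical
configuration of a large particle system is another. Their probabilities are
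computed from a nominal model, whose error may be small at each step but is
repeated indefinitely. One would like to know whether an event that is rare in
the nominal model is still rare in the true one.

On a bounded horizon this question was addressed by Atar, Chowdhary and Dupuis
\cite{acd}. Their variational formula for risk-sensitive functionals gives
\begin{equation}
\theta(A)\le\big(e^{D_\alpha(\theta\Vert\nu)}\nu(A)\big)^{1/\alpha'},
\qquad \alpha>1,\quad \alpha'=\frac{\alpha}{\alpha-1},
\label{acd}
\end{equation}
where $\theta$ is the true model, $\nu$ the nominal model and $D_\alpha$ the
R\'enyi divergence (see Section \ref{sec2}). Suppose that $\nu$ is a stationary
Markov chain with kernel $P$ and marginal $\pi$, and that each step of the true
process is within divergence $d$ of $P$. The divergence up to time $T$ can be as
large as $Td$, so \eqref{acd} gives
\begin{equation}
\theta(X_T\in A)\le\big(e^{Td}\pi(A)\big)^{1/\alpha'}.
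\label{horizon}
\end{equation}
However small $d$ is, this bound eventually exceeds one.

In this paper we determine when $T$ can be removed from \eqref{horizon}. There
is an evident obstruction. Call a set $B$ of positive measure a \textit{trap} if
$P(x,B)\ge e^{-d}$ for all $x\in B$. A true model may then suppress all exits
from $B$, and so make $B$ certain in the long run. Our first result, Theorem
\ref{th1}, says that for reversible processes traps are the only obstruction, up
to a logarithmic correction in $d$. For each $p\in(0,1)$ there is a spectral
quantity $\lambda(p)$, computed from the nominal model alone, such that
\begin{align}
d<\lambda(p)\quad&\Longrightarrow\quad
\theta(X_T\in A)\le C\big(\pi(A)/p\big)^{\eta}\ \text{ for all }\theta,T,A,
\label{below}\\
d-\log(2+2d)>\lambda(p)\quad&\Longrightarrow\quad
\text{there is a trap }B\text{ with }\pi(B)\le p,
\label{above}
\end{align}
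with explicit $C$ and $\eta>0$. The correction vanishes at the large deviation
scale, where the threshold is the spectral profile of the process.

A trap is a harsh perturbation, and one may hope that gentler errors do less
harm. Our second result shows that in systems with many components even a
smooth, bounded drift can be as damaging. Consider $N$ independent copies of a
gradient diffusion with invariant law $\pi$. Let the true model add an adapted
drift $u$ with $\frac12|u|^2\le d$, which may couple the copies in any way.
Theorem \ref{th2} states that
\begin{equation}
\Big|\sqrt{-\log\theta(X_T\in A)}-\sqrt{-\log\pi^N(A)}\Big|\le\sqrt{\tau d}
\label{sqrt}
\end{equation}
holds for all $N,T,d,u$ and $A$ if and only if $\pi$ satisfies the logarithmic
Sobolev inequality with the same constant $\tau$. Thus the log-Sobolev constant
is exactly the effective horizon over which model error accumulates. Theorem
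\ref{th3} gives a necessary and sufficient condition of the same kind for Markov
chains that need not be reversible.

The bounds of \cite{acd} were developed for sensitivity analysis in
\cite{dkpr,bdkrw} and for queueing models in \cite{abdw}. Bounds that survive
the long time limit were obtained from relative entropy in \cite{dkpp} and, with
the help of functional inequalities, in \cite{br}. The latter concern ordinary
expectations and do not yield exponentially small probabilities. It is known
that log-Sobolev or curvature conditions give integrability of the invariant
density of a perturbed diffusion \cite{wang,bks}, and R\'enyi bounds for
Langevin algorithms \cite{vw}. The sufficiency half of Theorem \ref{th2} belongs
to that circle of ideas. To our knowledge its converse, the threshold
\eqref{below}--\eqref{above} and Theorem \ref{th3} are new. The closest
precedents for the converse are Gozlan's characterization of Talagrand's
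transport inequality by dimension-free concentration \cite{goz}, its analogue
for transport-information inequalities \cite{ly}, and the links between
hypercontractivity and small sets in \cite{ag,hp}.

Section \ref{sec2} contains the definitions and the results. Section \ref{sec3}
applies them to on-off sources, a queue, lattice spin systems and coupled
diffusions. The proofs are in Section \ref{sec4}.

\section{Steady states and R\'enyi divergence}
\label{sec2}

\subsection{Definitions}

Let $R=R_1$ denote relative entropy. For $\alpha\ne0,1$ we use the normalization
of \cite{acd},
\[
R_\alpha(\theta\Vert\nu)\doteq\frac1{\alpha(\alpha-1)}\log\int
\Big(\frac{d\theta}{d\nu}\Big)^\alpha d\nu .
\]
For $\alpha>1$ this is infinite unless $\theta\ll\nu$. Orders $\alpha<1$ will be
used only for equivalent measures. For $\alpha>1$ put
$D_\alpha\doteq\alpha R_\alpha$, and let $D_\infty$ be the logarithm of the
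essential supremum of $d\theta/d\nu$, with $\infty'=1$. Then $D_\alpha$ is
nondecreasing in $\alpha$. The functional form of \eqref{acd}, which is
H\"older's inequality, is
\begin{equation}
\int f\,d\theta\le\Big(e^{D_\alpha(\theta\Vert\nu)}\int f^{\alpha'}d\nu
\Big)^{1/\alpha'},\qquad f\ge0.
\label{holder}
\end{equation}

The nominal model is a Markov kernel $P$ on a Polish space $S$, with an
invariant probability measure $\pi$ that is not a point mass. Norms and inner
products refer to $\pi$, and $\pi(f)=\int f\,d\pi$. Fix $\alpha\in(1,\infty]$
and a budget $d>0$. A \textit{true model} is the law $\theta$ of a sequence
$(X_t)_{t\ge0}$ such that $X_0$ has law $\pi$ and the conditional law
$\theta_t$ of $X_t$ given $X_0,\dots,X_{t-1}$ satisfies
\[
D_\alpha\big(\theta_t\Vert P(X_{t-1},\cdot)\big)\le d\quad\text{a.s.},
\qquad t\ge1.
\]
It need not be Markov. A \textit{steady state} is a probability measure
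$\mu\ll\pi$ that is invariant for a kernel $Q$ with
$D_\alpha(Q(x,\cdot)\Vert P(x,\cdot))\le d$ for all $x$. We call $\mu$
\textit{attainable} if it is a steady state or the law of some $X_T$ under some
true model.

For $p\in(0,1)$ define $\lambda(p)\in[0,\infty]$ by
\begin{equation}
e^{-\lambda(p)}\doteq\sup\big\{\langle g,Pf\rangle:\ \|f\|_2,\|g\|_2\le1,\
\pi(f\ne0)\le p,\ \pi(g\ne0)\le p\big\}.
\label{lambda}
\end{equation}
We say that $P$ is \textit{nonnegative definite} if it is reversible and
$\langle f,Pf\rangle\ge0$ for all $f$. In that case the Cauchy--Schwarz
inequality shows that one may take $g=f\ge0$ in \eqref{lambda}. Lazy reversible
chains have this property. So does $P=P_h$ whenever $(P_t)$ is a reversible,
strongly continuous Markov semigroup. If $\cE$ is the Dirichlet form of such a
semigroup, its \textit{spectral profile} (cf.\ \cite{gmt}) is
\[
\Lambda(p)\doteq\inf\{\cE(f,f):\ \|f\|_2=1,\ \pi(f\ne0)\le p\}.
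\]
We show in Section \ref{sec4} that for $P=P_h$ and $p<p'<1$,
\begin{equation}
e^{-h\Lambda(p)}\le e^{-\lambda(p)}\le e^{-h\Lambda(p')}+2p/p'.
\label{profile}
\end{equation}

\subsection{The threshold for a single system}

\begin{theorem}
\label{th1}
Let $\alpha\in(1,\infty]$, $d>0$ and $p\in(0,1)$.

\emph{(a)} If $d<s\lambda(p)$ for some $s\in(0,1]$, then every attainable $\mu$
and every Borel set $A$ satisfy
\begin{equation}
\mu(A)\le\frac{1}{1-e^{-(s\lambda(p)-d)/\alpha'}}
\Big[e^{d}\Big(\frac{\pi(A)}p\Big)^{1-s/2}\Big]^{1/\alpha'}.
\label{main}
\end{equation}

\emph{(b)} If $P$ is nonnegative definite and $d-\log(2+2d)>\lambda(p)$, then
there are a trap $B$ with $\pi(B)\le p$ and a steady state $\mu$ with
$\mu(B)=1$.

\emph{(c)} If $P$ is reversible and $d\ge\alpha'\log3$, then for every Borel set
$A$ there is a steady state $\mu$ with
\[
\mu(A)\ge\frac1{24}\min\big\{1,\big(e^d\pi(A)\big)^{1/\alpha'}\big\}.
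\]
\end{theorem}

\begin{remark}
\rm Part (a) does not require reversibility. Writing $\eta=(1-s/2)/\alpha'$, it
places $d\mu/d\pi$ in weak $L^{1/(1-\eta)}$. Hence $D_\beta(\mu\Vert\pi)$ is
bounded over attainable $\mu$ for $1<\beta<1/(1-\eta)$, and the upper bounds of
\cite{acd} on risk-sensitive functionals of $X_T$ hold uniformly in $T$.
\end{remark}

\begin{remark}
\rm Part (c) is a complement, showing that no event escapes the loss of the
power $1/\alpha'$. Raising a stationary probability by reweighting the edges of
a graph is an idea of \cite{abklp}; see also \cite{hss}. Those papers use a
different class of perturbations.
\end{remark}

At the large deviation scale the conditions in (a) and (b) meet.

\begin{corollary}
\label{cor}
For each $n$ let a reversible semigroup be given, with invariant law $\pi_n$ and
spectral profile $\Lambda_n$. Fix $c_0>0$ and assume that
$n^{-1}\Lambda_n(e^{-nc_0})\to\ell(c_0)\in(0,\infty)$. Sample the $n$th process
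at intervals $h_n$, where $h_n\to0$ and $nh_n\to\infty$, and let the budget be
$d=\delta nh_n$ with $\delta>0$. Let $W_n(A)$ be the supremum of $\mu(A)$ over
attainable $\mu$.

\emph{(a)} If $\delta>\ell(c_0)$, then for large $n$ there is a set $B_n$ with
$\pi_n(B_n)\le e^{-nc_0}$ and $W_n(B_n)=1$.

\emph{(b)} If $\delta<\ell(c_0)$ and $\pi_n(A_n)=e^{-nc+o(n)}$ with $c>c_0$, then
\[
-\frac c{\alpha'}-o(1)\le\frac1n\log W_n(A_n)\le
-\Big(1-\frac\delta{2\ell(c_0)}\Big)\frac{c-c_0}{\alpha'}+o(1).
\]
\end{corollary}

Thus, when $\ell$ is continuous and strictly increasing, a divergence of
$\delta n$ per unit time leaves every event of decay rate above
$\ell^{-1}(\delta)$ exponentially rare, and no smaller number has this property.
The two sides of (b) agree in the limit $\delta\to0$ followed by $c_0\to0$. We
do not claim that the upper exponent is optimal for fixed $\delta$.

\subsection{The effective horizon for systems with many components}

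Let $V:\RR^m\to\RR$ be smooth, and suppose that $\pi(dx)=e^{-2V(x)}dx$ is a
probability measure. No convexity or growth condition is imposed. Let
$\tau\in(0,\infty]$ be the least constant such that
\begin{equation}
\Ent(f^2)\doteq\int f^2\log\frac{f^2}{\pi(f^2)}\,d\pi
\le\frac\tau2\int|\nabla f|^2d\pi
\label{lsi}
\end{equation}
for all smooth $f$ that are constant outside a compact set. We consider weak
solutions of
\begin{equation}
dX^i_t=-\nabla V(X^i_t)\,dt+u^i_t\,dt+dB^i_t,\quad 1\le i\le N,
\qquad \frac12\sum_{i=1}^N|u^i_t|^2\le d,
\label{sde}
\end{equation}
where the $B^i$ are independent Brownian motions and $u$ is progressively
measurable. A \textit{smooth feedback} is a drift of the form $u_t=u(X_t)$ with
$u$ smooth.

\begin{theorem}
\label{th2}
\emph{(a)} Let $\mu$ be the law of $X_T$ when $X_0$ has law $\pi^N$, or an
invariant law of \eqref{sde} under a smooth feedback. Then
\begin{equation}
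R_\alpha(\mu\Vert\pi^N)\le\tau d\qquad\text{for all }\alpha\in\RR\setminus\{0\},
\label{ren}
\end{equation}
and for every $A$ with $\pi^N(A)>0$,
\begin{equation}
\Big|\sqrt{-\log\mu(A)}-\sqrt{-\log\pi^N(A)}\Big|\le\sqrt{\tau d}.
\label{two}
\end{equation}

\emph{(b)} Let $0<k<\tau$. There is $\delta>0$ such that, along a sequence
$N\to\infty$ and with $d=\delta N$, there are smooth feedbacks with unique
invariant laws $\mu_N$, and sets $A_N$, for which
\[
\pi^N(A_N)\le e^{-kd},\qquad\mu_N(A_N)\to1.
\]
Consequently $\tau$ is the best constant independent of $N$ in \eqref{two}, and
also in \eqref{ren} for $\alpha=1$.
\end{theorem}

For a general kernel $P$ the role of $\tau$ is played by a H\"older constant, of
a kind familiar from the theory of hypermixing processes \cite{ck}. Let $\nu$ be
the law of the stationary nominal chain. Let $\kappa\in[1,\infty]$ be the
infimum of those $k>0$ for which
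\begin{equation}
\E_\nu\prod_{t=0}^Tf_t(X_t)\le\prod_{t=0}^T\|f_t\|_k
\qquad\text{for all $T$ and all }f_0,\dots,f_T\ge0.
\label{kappa}
\end{equation}
In the next result the nominal kernel is $P^{\otimes N}$, on $S^N$.

\begin{theorem}
\label{th3}
\emph{(a)} Suppose $\kappa<\infty$. Put $K=\kappa$ if $P$ is reversible and
$K=(1+\sqrt2)\kappa$ otherwise. For all $N$, $T$, $\alpha\in(1,\infty]$, $d>0$,
every true model $\theta$ and every Borel $A\subset S^N$,
\begin{equation}
\sqrt{-\log\pi^N(A)}\le\sqrt{-\alpha'\log\theta(X_T\in A)}+\sqrt{Kd}.
\label{chain}
\end{equation}

\emph{(b)} Suppose that $P^ng\to\pi(g)$ in $L^1(\pi)$ for all bounded $g$. Let
$0<k<\kappa$. There are sequences of $N$, $d\to\infty$, sets $A$ and true models
$\theta$, all with the same horizon $T$, such that
\[
\pi^N(A)\le e^{-kd},\qquad\theta(X_T\in A)\to1.
\]
The one-step likelihood ratios of these models lie in $[e^{-d},e^d]$.
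\end{theorem}

For mixing chains, therefore, a bound of the form \eqref{chain} exists if and
only if $\kappa<\infty$. The best $K$ is $\kappa$ in the reversible case. In
general we locate it only within $[\kappa,(1+\sqrt2)\kappa]$.

\section{Applications}
\label{sec3}

In each example the only computation concerns the nominal model. The true model
may have memory, and its steady state need not be known.

\subsection{Many on-off sources}

Let $n$ independent two-state sources switch at unit rate. Then $\Lambda_n(p)$
is $n$ minus the largest adjacency eigenvalue among induced subgraphs of the
discrete cube of density at most $p$. Hamming balls are asymptotically extremal
for this problem \cite{ft,sam}, which gives
\[
\ell(c)=1-2\sqrt{x(1-x)},\qquad c=\log2+x\log x+(1-x)\log(1-x),\qquad
x\in(\tfrac12,1).
\]
Here $c$ is the decay rate of the event that a fraction $x$ of the sources is
on. By Corollary \ref{cor}, $1-2\sqrt{x(1-x)}$ is the critical divergence, per
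source and per unit time, for the class of all events of that rarity, whatever
dependence the true model introduces among the sources.

\subsection{Overflow in a single server queue}

Consider the $M/M/1$ queue with arrival rate $a$ and service rate $b>a$, sampled
at intervals $h$, with budget $d=\delta h$. A set of measure $p<\pi(0)$ does not
contain $0$, and some tail $\{k,k+1,\dots\}$ has measure at most $p$. The
generator killed outside any such tail, $k\ge1$, is unitarily equivalent to the
tridiagonal matrix with entries $\sqrt{ab},-(a+b),\sqrt{ab}$. Hence
\[
\Lambda(p)=\delta^*\doteq(\sqrt b-\sqrt a)^2,\qquad p<\pi(0).
\]
By \eqref{profile}, $\lambda(p)\uparrow h\delta^*$ as $p\downarrow0$. If
$\delta<\delta^*$, then for every $h$ and every
$\eta<(1-\delta/(2\delta^*))/\alpha'$, Theorem \ref{th1}(a) gives a constant $C$
such that all attainable laws satisfy
\[
\mu\{k,k+1,\dots\}\le C(a/b)^{\eta k},\qquad k\ge0.
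\]
If $\delta>\delta^*$, fix $h$ so large that
$(\delta-\delta^*)h>\log(2+2\delta h)$. By Theorem \ref{th1}(b), for every $k$
there is a steady state in which the sampled queue length always exceeds $k$.

\subsection{Lattice spin systems at every temperature}

Let $\pi$ be a Markov random field of range $r$ with spins $\pm1$ on a set of
$n$ sites of $\mathbb Z^m$. Assume that its single-site conditional
probabilities are at least $\gamma>0$. This covers bounded finite range
interactions at any positive temperature, including spin glasses and coexisting
phases. The nominal model is the heat bath dynamics. The true model multiplies
each flip rate by a predictable factor in $[e^{-\delta},e^\delta]$, and need not
satisfy detailed balance.

We claim that for each $\varepsilon>0$ there are $\delta>0$ and $n_0$, depending
only on $\varepsilon,m,r,\gamma$, such that for $n\ge n_0$
\begin{equation}
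\mu(\sigma)\le e^{\varepsilon n}\pi(\sigma)\qquad
\text{for every configuration }\sigma.
\label{spin}
\end{equation}
Here $\mu$ is the law at any integer time of the true model started from $\pi$,
or its stationary law if it is Markov.

To prove this, take $\varepsilon<1/2$ and remove slabs of thickness $r$ and
period $L$ in each coordinate direction. For a suitable shift at most $mrn/L$
sites are removed. Given their spins, the remaining blocks are independent and
of bounded size. They therefore satisfy a log-Sobolev inequality with a constant
$\tau_L$ independent of $n$. The conditional expectation of $f^2$ given the
removed spins has entropy at most $(mrn/L)\log(1/\gamma)\|f\|_2^2$. For large
$L$ we obtain
\[
\Ent(f^2)\le\tau_L\cE(f,f)+\varepsilon n\|f\|_2^2 .
\]
Since $\Ent(f^2)\ge-\|f\|_2^2\log\pi(f\ne0)$, it follows that
$\Lambda(e^{-2\varepsilon n})\ge\varepsilon n/\tau_L$. By \eqref{profile} with
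$h=1$, there is $b>0$ with $\lambda(e^{-3\varepsilon n})\ge bn$ for large $n$.
The nominal flip rates are at most one, so Girsanov's formula bounds the
divergence over unit time by
\[
\frac n{\alpha-1}\max_{|\xi|\le\delta}
\big(e^{\alpha\xi}-\alpha e^\xi+\alpha-1\big).
\]
Take $s=\varepsilon$, $\alpha=1/\varepsilon$, and $\delta$ so small that this is
at most $\varepsilon n\min(1,b/2)$. For large $n$, \eqref{main} and
$\pi(\sigma)\ge\gamma^n$ give
\[
\mu(\sigma)\le2e^{4\varepsilon n}\pi(\sigma)^{1-2\varepsilon}
\le2e^{4\varepsilon n}\gamma^{-2\varepsilon n}\pi(\sigma).
\]
This is \eqref{spin} after renaming $\varepsilon$.

Mean field models behave differently. The metastable well $B$ of the low
temperature Curie--Weiss model in a weak field is exponentially rare, and
$\langle1_B,P_11_B\rangle/\pi(B)\to1$. Hence $\lambda(\pi(B))\to0$. By Theorem
\ref{th1}(b), the fixed budget $d=2$ makes an exponentially rare set certain.

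\subsection{Coupled diffusions}

Suppose that in \eqref{sde} each particle feels an extra force of size at most
$\varepsilon$. It may come from any network of interactions, with any delays.
Then $d=N\varepsilon^2/2$. If an event has nominal probability $e^{-Nc}$ and
true probability $e^{-N\tilde c}$, Theorem \ref{th2} gives
\[
|\sqrt{\tilde c}-\sqrt c\,|\le\varepsilon\sqrt{\tau/2}
\]
for all $N$ and at all times. For $V(x)=a|x|^2/2+\text{const}$ one has
$\tau=2/a$, and the steady state under a constant drift gives equality in
\eqref{ren} for every $\alpha$.

The extremal drifts cannot in general be gradients. If $u=\nabla\varphi$, the
steady state is proportional to $e^{2\varphi}\pi^N$, with $\varphi$ Lipschitz
of constant $\sqrt{2d}$. If $\pi$ satisfies Talagrand's quadratic transport
inequality, dimension-free Gaussian concentration \cite{goz} gives
$R_2(\mu\Vert\pi^N)\le Cd$. Cattiaux and Guillin \cite{cg} found a measure on
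$\RR$ that satisfies Talagrand's inequality and has $\tau=\infty$. Both
properties persist when its potential is smoothed near the origin \cite{grs}.
For this model rare events are robust to errors in the potential, uniformly in
$N$, while by Theorem \ref{th2}(b) they are not robust to general errors in the
force.

\section{Proofs of Theorems \ref{th1}, \ref{th2}, \ref{th3} and Corollary
\ref{cor}}
\label{sec4}

\noindent\textbf{Proof of Theorem \ref{th1}(a).}
We may assume $\pi(A)\le p$, as otherwise the bound exceeds one. Define
$q\in(1,2]$ by $1/q=1-s/2$, and put $r=q\alpha'$. If $\pi(B),\pi(B')\le p$, the
operator $f\mapsto1_{B'}P(1_Bf)$ has norm at most $1$ on $L^1$ and at most
$e^{-\lambda(p)}$ on $L^2$. By the Riesz--Thorin theorem,
\begin{equation}
\|1_{B'}P(1_Bf)\|_q\le e^{-s\lambda(p)}\|f\|_q .
\label{rt}
\end{equation}

We apply \eqref{holder} one step at a time, going backward. After each step we
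subtract a constant, so that what remains has small support. Constants are not
affected by model error, and on small sets \eqref{rt} outweighs the factor
$e^d$. Let $f_0=1_A$ and define
\[
F_k=1\wedge\big(e^dPf_k^{\alpha'}\big)^{1/\alpha'},\qquad
m_k=e^{d/\alpha'}p^{-1/r}\|f_k\|_r,\qquad f_{k+1}=(F_k-m_k)^+ .
\]
Since $P$ is a contraction on $L^q$, we have
$\|F_k\|_r\le e^{d/\alpha'}\|f_k\|_r$. Markov's inequality then gives
$\pi(f_{k+1}\ne0)\le p$. Thus \eqref{rt} applies at every step, and
\[
\|f_{k+1}\|_r^{\alpha'}\le e^d\big\|1_{\{f_{k+1}\ne0\}}Pf_k^{\alpha'}\big\|_q
\le e^{d-s\lambda(p)}\|f_k\|_r^{\alpha'}.
\]
Hence $\sum_{k\ge0}m_k$ is at most the right hand side of \eqref{main}.

Under a true model, \eqref{holder} and $0\le f_k\le1$ give
\[
\E_\theta f_k(X_t)\le\E_\theta F_k(X_{t-1})\le m_k+\E_\theta f_{k+1}(X_{t-1}).
\]
Therefore $\theta(X_T\in A)\le\sum_{k<T}m_k+\pi(f_T)$, and
$\pi(f_T)\le\|f_T\|_r\le m_T$. For a steady state the same argument gives
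$\mu(A)\le\sum_{k<T}m_k+\mu(f_T)$. The last term tends to zero because
$0\le f_T\le1$, $\pi(f_T)\to0$ and $\mu\ll\pi$.

\bigskip
\noindent\textbf{Proof of Theorem \ref{th1}(b).}
Put $a=2e^{-d}$. The hypothesis implies $a<1$ and
\[
a\big(1+\log(1/a)\big)<(2+2d)e^{-d}<e^{-\lambda(p)}.
\]
So there is $f\ge0$ with $\|f\|_2=1$, $\pi(f\ne0)\le p$ and
$\langle f,Pf\rangle>a(1+\log(1/a))$. Let
$\Phi(E)=\langle1_E,P1_E\rangle-a\pi(E)$.

We first show that $\Phi(E_t)>0$ for some level set $E_t=\{f>t\}$, $t>0$. This
step is in the spirit of the converse to the expander mixing lemma in \cite{bl}.
Suppose there is no such $t$, and write $m(t)=\pi(E_t)$. Then
$\int_0^\infty t\,m(t)dt=1/2$. For $0<y<t$ we have
$\langle1_{E_y},P1_{E_t}\rangle\le m(t)$. Since $P$ is nonnegative definite, we
also have
\[
\langle1_{E_y},P1_{E_t}\rangle\le a\sqrt{m(y)m(t)}
\le\frac a2\Big(\frac yt\,m(y)+\frac ty\,m(t)\Big).
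\]
Using the first bound for $y<at$ and the second for $at\le y<t$ gives
\[
\langle f,Pf\rangle=2\iint_{0<y<t}\langle1_{E_y},P1_{E_t}\rangle\,dy\,dt
\le a+a\log(1/a),
\]
a contradiction.

Next we prune, as one does to find a subgraph of large minimum degree. Let $B_0$
be a level set with $\Phi(B_0)>0$, and let
\[
B_{j+1}=\{x\in B_j:P(x,B_j)\ge a/2\},\qquad G_j=B_j\setminus B_{j+1}.
\]
By reversibility,
\[
\Phi(B_j)-\Phi(B_{j+1})\le2\langle1_{G_j},P1_{B_j}\rangle-a\pi(G_j)\le0.
\]
Hence $B=\bigcap_jB_j$ satisfies $\Phi(B)\ge\Phi(B_0)>0$, and so
$0<\pi(B)\le p$. For $x\in B$ we have $P(x,B)=\lim_jP(x,B_j)\ge e^{-d}$, so $B$
is a trap.

Let $Q(x,\cdot)$ be $P(x,\cdot)$ conditioned on $B$ if $x\in B$, and
$P(x,\cdot)$ otherwise. Its density with respect to $P(x,\cdot)$ is at most
$e^d$. It is reversible for the measure $1_B(x)P(x,B)\pi(dx)$, whose
normalization is the required steady state.

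\bigskip
\noindent\textbf{Proof of Theorem \ref{th1}(c).}
Assume $\pi(A)>0$ and let $g=(2\pi(A))^{-1}\sum_{k\ge0}2^{-k}P^k1_A$. Then
$\pi(g)=1$, $Pg\le2g$, and $g\ge1/(2\pi(A))$ on $A$. Put
$M=e^{d/\alpha'}/3\ge1$ and
\[
w=1+\min(g,Mg^{1/\alpha}),\qquad
Q(x,dy)=\frac{w(x)+w(y)}{w(x)+Pw(x)}\,P(x,dy),
\]
where $g^{1/\infty}=1$. Note that $w\ge g^{1/\alpha}$ and $Pw\ge1$. By
Minkowski's inequality, the density of $Q(x,\cdot)$ has norm in
$L^\alpha(P(x,\cdot))$ at most
\[
\frac{w(x)+1+M(2g(x))^{1/\alpha}}{w(x)+Pw(x)}\le1+2M\le e^{d/\alpha'}.
\]
Thus $D_\alpha(Q(x,\cdot)\Vert P(x,\cdot))\le d$. The kernel $Q$ is reversible
for $\mu=(w+Pw)\pi/(2\pi(w))$, and $\pi(w)\le2$. Therefore
\[
\mu(A)\ge\frac14\pi(w1_A)\ge\frac18\min\big\{1,M\pi(A)^{1/\alpha'}\big\},
\]
which implies the claim.

\bigskip
\noindent\textbf{Proof of \eqref{profile} and Corollary \ref{cor}.}
If $\|f\|_2=1$, the spectral theorem and Jensen's inequality give
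$\langle f,P_hf\rangle\ge e^{-h\cE(f,f)}$. This proves the first inequality in
\eqref{profile}.

For the second we use the usual Faber--Krahn argument (cf.\ \cite{gmt}). Let
$f\ge0$ satisfy $\|f\|_2=1$ and $\pi(f\ne0)\le p$. Put $g_t=P_tf$ and
$m=\sqrt p/p'$. Then $\|g_t\|_1\le\sqrt p$, so $\pi(g_t>m)\le p'$. Truncation
does not increase $\cE$, and $((g_t-m)^+)^2\ge g_t^2-2mg_t$. Hence
\[
-\frac12\frac d{dt}\|g_t\|_2^2=\cE(g_t,g_t)\ge\Lambda(p')\|(g_t-m)^+\|_2^2
\ge\Lambda(p')\big(\|g_t\|_2^2-2p/p'\big).
\]
(If $\Lambda(p')=\infty$, replace it here by an arbitrarily large number.)
Integrating gives
$\langle f,P_hf\rangle=\|g_{h/2}\|_2^2\le e^{-h\Lambda(p')}+2p/p'$.

In the corollary, \eqref{profile} yields
$\lambda(e^{-nc_0})\le nh_n(\ell(c_0)+o(1))$. Since $nh_n\to\infty$, part (a)
follows from Theorem \ref{th1}(b). For part (b) take $p'=e^{-nc_0}$ and
$p=e^{-n(c_0+\varepsilon)}$. Since $h_n\to0$, \eqref{profile} yields
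$\lambda(p)\ge nh_n(\ell(c_0)-o(1))$. Apply \eqref{main} with
$s\in(\delta/\ell(c_0),1]$, noting that $d=o(n)$. Then let
$\varepsilon\downarrow0$ and $s\downarrow\delta/\ell(c_0)$. The lower bound
follows from Theorem \ref{th1}(c).

\bigskip
\noindent\textbf{Proof of Theorem \ref{th2}.}
We use two groups of standard facts.

First, the nominal diffusion does not explode, and \eqref{lsi} holds for $\pi^N$
with the same constant. Let $P_h$ be the semigroup of $N$ copies. If $F>0$ and
$b-1=e^{4h/\tau}(a-1)$, then, with norms taken under $\pi^N$,
\begin{equation}
\|P_hF\|_b\le\|F\|_a\quad\text{if }a>1,\qquad
\|P_hF\|_b\ge\|F\|_a\quad\text{if }a<1.
\label{hyper}
\end{equation}
These are Gross's theorem and its reverse form; see \cite{gross},
\cite[Chapters 3 and 5]{bgl} and \cite{mos}.

Second, suppose that a nonexplosive diffusion with smooth drift and identity
diffusion matrix has an invariant probability measure. Then this measure is
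unique, every ball is hit in finite mean time, and the transition probabilities
converge to it in total variation, uniformly over compact sets of starting
points (see \cite[Chapter 4]{kha} and \cite[Chapter 2]{abg}).

\medskip
\textit{Part (a).} Assume $\tau<\infty$, fix $n$ and let $h=T/n$. Let $\theta$
be the underlying probability measure. By Girsanov's theorem there is an
equivalent measure $\nu$ on $\mathcal F_T$ under which $X$ is the stationary
nominal process. Let $Z$ be the factor of $d\theta/d\nu$ that corresponds to
$[t,t+h]$. Then $Z^\alpha$ is a stochastic exponential of conditional mean one,
multiplied by $\exp(\frac12\alpha(\alpha-1)\int_t^{t+h}|u|^2)$. Hence
\[
\frac1{\alpha(\alpha-1)}\log\E_\nu[Z^\alpha\mid\mathcal F_t]\le hd,
\qquad\alpha\ne0,1.
\]
Let $f$ be positive, bounded and bounded away from zero. H\"older's inequality
with $\alpha=s/(s-1)$ gives
\begin{equation}
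\E_\theta[f(X_{t+h})\mid\mathcal F_t]\le e^{hd/(s-1)}(P_hf^s)^{1/s}(X_t),
\qquad s>1.
\label{step}
\end{equation}
The reverse H\"older inequality gives the opposite bound for $s<1$, $s\ne0$.

Fix $q\ne0,1$, put $\rho=(1+e^{4h/\tau})/2$, and define
\[
q_j=1+(q-1)\rho^j,\qquad s_j=\frac{q_j+1}2,\qquad f_0=f,\qquad
f_{j+1}=(P_hf_j^{s_j})^{1/s_j}.
\]
Assume for now that no $q_j$ or $s_j$ vanishes. The exponents $a=q_j/s_j$ and
$b=q_{j+1}/s_j$ satisfy $b-1=e^{4h/\tau}(a-1)$. If $q>1$, then \eqref{hyper}
gives $\|f_{j+1}\|_{q_{j+1}}\le\|f_j\|_{q_j}$. If $q<1$ the opposite inequality
holds. To see this, use the second part of \eqref{hyper} when $s_j>0$, since
then $a<1$, and the first part when $s_j<0$, since then $a>1$.

Now $\sum_{j\ge0}h/(s_j-1)=\tau_h/(q-1)$, where $\tau_h=2h\rho/(\rho-1)$. For
$q>1$, iterating \eqref{step} gives
\[
\E_\theta f(X_T)\le e^{\tau_hd/(q-1)}\|f_n\|_1
\le e^{\tau_hd/(q-1)}\|f_n\|_{q_n}\le e^{\tau_hd/(q-1)}\|f\|_q .
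\]
For $q<1$ all three inequalities are reversed. The countably many excluded
values of $q$ follow by continuity. Since $\tau_h\to\tau$ as $n\to\infty$,
\begin{equation}
\mu(f)\le e^{\tau d/(q-1)}\|f\|_q\quad(q>1),\qquad
\mu(f)\ge e^{\tau d/(q-1)}\|f\|_q\quad(q<1).
\label{norm}
\end{equation}
Letting $T\to\infty$ extends \eqref{norm} to invariant laws. In particular $\mu$
and $\pi^N$ are equivalent.

Put $\alpha=q/(q-1)$. Taking for $f$ truncations of
$(d\mu/d\pi^N)^{\alpha-1}$, the extremal function in the direct and reverse
H\"older inequalities, gives \eqref{ren} for $\alpha\ne1$. The case $\alpha=1$
follows from $R\le\alpha R_\alpha$ for $\alpha>1$. Finally let $f$ tend to
$1_A$, and write $c=-\log\pi^N(A)$. Then $-\log\mu(A)$ is at least
$c/q-\tau d/(q-1)$ for $q>1$, and at most the same expression for $0<q<1$.
Optimizing over $q$ gives \eqref{two}.

\medskip
\textit{Part (b).} Choose a smooth $f$, constant outside a closed ball $B$, with
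$\pi(f^2)=1$ and
\[
H\doteq\Ent(f^2)>kI,\qquad I\doteq\frac12\int|\nabla f|^2d\pi.
\]
Replacing $f$ by a multiple of $(f^2+\varepsilon)^{1/2}$, we may assume $f>0$.
Let $v=\nabla\log f$, $c=|v|^2/2$ and $M=\max c$. The diffusion with drift
$-\nabla V+v$ has invariant law $\tilde\pi=f^2\pi$, and $\tilde\pi(c)=I$.

Adding $v$ to every particle would cost $NI$ on average, but could cost $NM$.
We turn the average cost into a pointwise one by a priority rule. Choose an
integer $J$ and $\varepsilon>0$ so that
\[
H-\varepsilon\ge k\delta,\qquad\delta\doteq I+2\varepsilon+M/J.
\]
Divide $N=Jn$ particles into $J$ groups of size $n$. Let $C_j(x)$ be the average
of $c(x_i)$ over group $j$. Let $\chi:\RR\to[0,1]$ be smooth, equal to $1$ on
$(-\infty,I+\varepsilon]$ and to $0$ on $[I+2\varepsilon,\infty)$. For $i$ in
group $j$ set
\[
u^i(x)=g_j(x)v(x_i),\qquad g_j=\prod_{l<j}\chi(C_l).
\]
At most one group has both $g_j>0$ and $C_j>I+2\varepsilon$, because such a
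group switches off all later ones. Thus, at every point,
\[
\frac12\sum_i|u^i|^2=n\sum_jg_j^2C_j\le n\big(J(I+2\varepsilon)+M\big)=\delta N.
\]

We next show that there is an invariant law, with marginals that are tight
uniformly in $n$. Let $\mathcal L=\frac12\Delta-\nabla V\cdot\nabla$, and let
$\sigma$ be the hitting time of $B$ by one nominal particle. Let $w_R$ be
smooth, decreasing in $R$, and satisfy
$1_{\{|x|>R\}}\le w_R\le1_{\{|x|>R-1\}}$. The function
$U_R(x)=\E_x\int_0^\sigma w_R(X_t)dt$ is finite and solves
$\mathcal LU_R=-w_R$ outside $B$. It decreases to zero as $R\to\infty$. By
Dini's theorem and interior elliptic estimates, $U_R$ and $\nabla U_R$ tend to
zero locally uniformly outside $B$.

Let $\zeta\ge0$ be smooth, zero near $B$ and one outside a larger ball. For
large $R$,
\[
\mathcal L(\zeta U_R)\le\varepsilon_R-1_{\{|x|>R\}},\qquad\varepsilon_R\to0.
\]
Since $\zeta U_R$ vanishes near the support of $v$, the same inequality holds
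for the generator of \eqref{sde} applied to $(\zeta U_R)(x_i)$. Start all
particles in $B$. It\^o's formula, with localization, gives
$T^{-1}\int_0^T\mathbb P(|X^i_t|>R)dt\le\varepsilon_R$. The
Krylov--Bogolyubov argument now yields an invariant law $\mu_N$ with
$\mu_N(|x_i|>R)\le\varepsilon_R$ for all $i$ and $n$. Being unique, $\mu_N$ is
symmetric under permutations within groups.

We claim that for each $j$ the joint law $m_n$ of two particles of group $j$
under $\mu_N$ converges in total variation to $\tilde\pi\otimes\tilde\pi$.
Suppose this holds for all groups $l<j$. Then $C_l\to I$ in $L^2(\mu_N)$ for
$l<j$, and so $\mu_N(g_j\ne1)\to0$. For $j=1$ this probability is zero.

Run the system in stationarity up to time $t$. Change measure so that the two
particles receive the full drift $v$. By Girsanov's theorem, the relative
entropy of the original measure with respect to the new one is at most
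$2Mt\,\mu_N(g_j\ne1)$. Under the new measure the pair evolves by the semigroup
$Q_t$ of two independent diffusions with drift $-\nabla V+v$. Pinsker's
inequality gives $\|m_n-m_nQ_t\|_{TV}\to0$ for each $t$. By tightness,
$\sup_n\|m_nQ_t-\tilde\pi\otimes\tilde\pi\|_{TV}\to0$ as $t\to\infty$. The claim
follows by induction.

Let $A_N=\{\sum_i\log f^2(x_i)\ge N(H-\varepsilon)\}$. Markov's inequality gives
$\pi^N(A_N)\le e^{-N(H-\varepsilon)}\le e^{-kd}$. The function $\log f^2$ is
bounded and has mean $H$ under $\tilde\pi$. By the claim and Chebyshev's
inequality, $\mu_N(A_N)\to1$. The final assertion of the theorem follows, since
$d\to\infty$ and $R(\mu_N\Vert\pi^N)\ge\mu_N(A_N)kd-\log2$.

\bigskip
\noindent\textbf{Proof of Theorem \ref{th3}(a).}
By continuity \eqref{kappa} holds with $k=\kappa$. Applying it to one component
at a time shows that it also holds for $P^{\otimes N}$. In this part of the
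proof $\nu$ denotes the stationary law of the product chain. The duality between
exponential integrals and relative entropy, applied with $f_t=e^{g_t/\kappa}$,
turns \eqref{kappa} into
\begin{equation}
\sum_tR(\mu_t\Vert\pi^N)\le\kappa R(\mu\Vert\nu),
\label{shearer}
\end{equation}
for every law $\mu$ on paths of finite length, with marginals $\mu_t$.

Assume $\theta(X_T\in A)>0$, and let $\mu$ be the law of $(X_0,\dots,X_T)$ under
$\theta$ conditioned on this event. Put $E=-\alpha'\log\theta(X_T\in A)$,
$H_t=R(\mu_t\Vert\pi^N)$ and $H_{-1}=0$. Then $H_T\ge-\log\pi^N(A)$, so it
suffices to prove
\begin{equation}
H_T\le Kd+E+\sqrt{2\kappa dE}.
\label{goal}
\end{equation}

By the chain rule, write $R(\mu\Vert\nu)=\sum_{t=0}^Tr_t$ and
$E=\alpha'R(\mu\Vert\theta)=\sum_{t=0}^Te_t$. Here $r_t$ and $e_t/\alpha'$ are
the mean conditional relative entropies of step $t$. For any three probability
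measures,
\[
R(m\Vert m_2)\le\alpha'R(m\Vert m_1)+D_\alpha(m_1\Vert m_2).
\]
For finite $\alpha$ this follows from the same duality, applied under $m_1$ to
the function $(\alpha-1)\log(dm_1/dm_2)$, and for $\alpha=\infty$ it is
immediate. Hence $r_t\le d+e_t$. By the chain rule and convexity, the
restriction of $\mu$ to the times $s,\dots,t$ has relative entropy at most
$H_s+\sum_{s<j\le t}r_j$. Together with \eqref{shearer}, this gives for
$-1\le s\le t\le T$
\begin{equation}
H_t\le H_s+\sum_{s<j\le t}r_j,\qquad
\sum_{s<j\le t}H_j\le\kappa\Big(H_s+\sum_{s<j\le t}r_j\Big).
\label{window}
\end{equation}

Let $s\ge-1$ be the last time at which $H_s\le\kappa d$, and let
$y=H_T-\kappa d-E$. The first part of \eqref{window} gives
$H_{T-j}-\kappa d\ge y-jd$ for $0\le j\le T-s$. In particular $y\le(T-s)d$.
Using the second part,
\[
\frac{(y^+)^2}{2d}\le\sum_{j\ge0}(y-jd)^+\le\sum_{s<t\le T}(H_t-\kappa d)
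\le\kappa^2d+\kappa E.
\]
Thus $y\le\sqrt2\,\kappa d+\sqrt{2\kappa dE}$, which is \eqref{goal} with
$K=(1+\sqrt2)\kappa$.

Now let $P$ be reversible. For $t\ge1$ let $m$ be the law of $(X_{t-1},X_t)$
under $\mu$. Consider the Markov chain of $2n$ steps whose successive pairs have
alternately the law $m$ and its transpose. By reversibility its relative entropy
with respect to $\nu$ is at most $H_{t-1}+n(2r_t+H_{t-1}-H_t)$. Apply
\eqref{shearer} to this chain and let $n\to\infty$ to get
\[
(\kappa+1)H_t\le(\kappa-1)H_{t-1}+2\kappa r_t .
\]
This also holds for $t=0$, since $H_0=r_0$ and $\kappa\ge1$. Add $z>0$ times the
inequality $H_t\le H_{t-1}+r_t$. The result is
\[
H_t\le aH_{t-1}+b(d+e_t),\qquad a=\frac{\kappa-1+z}{\kappa+1+z},\qquad
b=\frac{2\kappa+z}{\kappa+1+z}.
\]
Iterating gives
\[
H_T\le\frac{bd}{1-a}+bE\le\Big(\kappa+\frac z2\Big)d+\Big(1+\frac\kappa z\Big)E.
\]
Minimizing over $z$ proves \eqref{goal} with $K=\kappa$.

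\bigskip
\noindent\textbf{Proof of Theorem \ref{th3}(b).}
Here $\nu$ is again the law of a single chain. By truncation there are
$f_0,\dots,f_m$, bounded and bounded away from zero, with
$Z\doteq\E_\nu\prod_tf_t(X_t)>\prod_t\|f_t\|_k$. For an integer $l$ put $T=l+m$,
\[
G=Z^{-1}\prod_{t=0}^mf_t(X_{l+t}),\qquad g_l(X_0)=\E_\nu[G\mid X_0],\qquad
d\mu=\frac G{g_l(X_0)}\,d\nu .
\]
Then $\mu$ is a law on paths up to time $T$ with $\mu_0=\pi$. The $g_l$ are
uniformly bounded above and away from zero, and they tend to $1$ in $L^1(\pi)$
by the mixing assumption. Since
$\mu_{l+t}(\log f_t)\le\log\|f_t\|_k+k^{-1}R(\mu_{l+t}\Vert\pi)$,
\[
R(\mu\Vert\nu)\le\frac1k\sum_{t=0}^TR(\mu_t\Vert\pi)
+\log\frac{\prod_t\|f_t\|_k}Z-\pi(\log g_l).
\]
Fix $l$ so large that the last two terms have negative sum. With
$H=\sum_tR(\mu_t\Vert\pi)$ and $I=R(\mu\Vert\nu)$, we can then choose
$\varepsilon>0$ with $H-\varepsilon\ge k(I+2\varepsilon)$.

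We spread the cost over time by staggering the components. Take $N=n(T+1)$
independent components in groups $j=0,\dots,T$ of size $n$. Those in group $j$
follow the nominal chain until time $T-j$, and then follow the first $j$ steps
of $\mu$. This is consistent because $\mu_0=\pi$. Call the resulting law
$\bar\theta$. At time $T$ the components of group $j$ have law $\mu_j$.

Let $q_t$ be the likelihood ratio of step $t$ of $\bar\theta$ with respect to
$P^{\otimes N}$. At a given time, different groups are at different steps of
$\mu$. Hence, by the chain rule, $\log q_t$ is under $\bar\theta$ a sum of $n$
bounded iid variables of mean at most $I$. Put $d=n(I+2\varepsilon)$. By the law
of large numbers, the event $\Omega_n=\{\max_{t\le T}q_t\le e^d-1\}$ satisfies
$\bar\theta(\Omega_n)\to1$.

Define $\theta$ up to time $T$ by the one-step likelihood ratios
\[
\tilde q_t=(1-e^{-d})\min(q_t,e^d-1)+b_t,
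\]
where $b_t\in[e^{-d},1]$ is the function of the past that makes the conditional
mean equal to one. After time $T$ let $\theta$ be nominal. Then
$e^{-d}\le\tilde q_t\le e^d$, and $\theta\ge(1-e^{-d})^T\bar\theta$ on
$\Omega_n$. Finally let
\[
A=\Big\{x:\sum_{j=0}^T\ \sum_{i\text{ in group }j}
\log\frac{d\mu_j}{d\pi}(x_i)\ge n(H-\varepsilon)\Big\}.
\]
Markov's inequality gives $\pi^N(A)\le e^{-n(H-\varepsilon)}\le e^{-kd}$. The
law of large numbers gives $\bar\theta(X_T\in A)\to1$, and therefore
$\theta(X_T\in A)\to1$ as $n\to\infty$.

\end{document}
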